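\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\slim}{s-lim}
\title{On general many--body models\\ with negative harmonic term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The equivalence between the inverted Calogero model and decoupled inverted
oscillators is extended to interactions which are neither conformal nor
integrable, for any number of particles in any dimension. In the classical
case a global time--independent canonical transformation is constructed. For
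a radial pair potential with an infinite core and subquadratic growth, it
exists for all particle numbers and frequencies if and only if the potential
is repulsive. In the quantum case repulsion is not needed: the $N$--body wave
operators are shown to exist and to be unitary for a class containing the
Calogero, Coulomb, Lennard--Jones and one--dimensional contact interactions.
The two cases are compared for two particles.
\end{abstract}

\section{Introduction}\label{s1}

Gonera, Majewski and Ma\'slanka \cite{GMM} found that a time--independent
canonical transformation turns the classical Calogero model with negative
harmonic term into decoupled inverted oscillators. Related maps are known for
the confined and the untrapped models \cite{GP,BGM,GLP}, and for general
conformal mechanics \cite{GM}; see also \cite{IPW,AP}. They rely on the
potential being homogeneous of degree $-2$, that is, on the $sl(2,\R)$
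algebra.

For other potentials the closest results come from scattering theory. Without
the harmonic term, repelling classical particles on the line were studied in
\cite{Hub,GZ}, and a global canonical map to free motion was obtained in
\cite{GZ} under decay assumptions on the forces. With the negative harmonic
term, Bony, Carles, H\"afner and Michel \cite{BCHM} proved quantum asymptotic
completeness for a potential which is $O((\log|x|)^{-1-\epsilon})$ in all
directions. The power of the logarithm is optimal \cite{Ish}, and a stationary
theory of repulsive hamiltonians is given in \cite{Ita}. These results cover
one particle, or the relative motion of two. They do not apply to $N\ge3$
particles, since a sum of pair potentials does not decay along the collision
planes. Completeness is known for $N$ particles without external field
\cite{DG} and in a constant field \cite{HMS}, and existence of the free
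channel wave operators is known for time--decaying oscillators \cite{Ish2}. We
know of no $N$--body completeness theorem for a negative harmonic term.

Here we remove the assumption of homogeneity. We consider $N$ particles in
$\R^d$, absorb the masses into the coordinates, $x_i=\sqrt{m_i}\,q_i$, and
compare
\begin{equation}\label{H}
H=\frac{p^2}{2}-\frac{\omega^2x^2}{2}+V(x)\qquad\mbox{with}\qquad
H_0=\frac{p^2}{2}-\frac{\omega^2x^2}{2},\qquad x\in\R^n,\quad\omega>0 .
\end{equation}

In sec.~\ref{s2} the classical models are shown to be globally equivalent when
$V$ prevents collisions and the total force points outwards (Theorem
\ref{t1}). No decay of $V$ is required, and for pair forces the condition
is sharp (Corollary \ref{c1}). In sec.~\ref{s3} a different construction gives
unitary equivalence and asymptotic completeness for every $N$ and for pair
potentials of either sign (Theorem \ref{t2}). It applies also to models whose
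classical versions are inequivalent. In sec.~\ref{s4} we take $N=2$, exhibit
such a model, and compare our transformation with that of \cite{GMM}.

\section{Equivalence of the classical models}\label{s2}

Let the configuration space be an open cone $\Omega\subset\R^n\setminus\{0\}$,
for instance the set of configurations without collisions. Let $V$ be smooth
on $\Omega$, put $V_\omega=V-\omega^2x^2/2$, and assume:
\begin{itemize}
\item[(C1)] $V\ge-C(1+x^2)$, and $V(x)\to+\infty$ when $x$ tends to any point
of $\partial\Omega$, the origin included;
\item[(C2)] $x\cdot\nabla V_\omega<0$ on $\Omega$, and $V_\omega\to-\infty$ at
the far end of every ray in $\Omega$.
\end{itemize}
Many--body forces are allowed. The interaction is removed in three steps. The
tools are the Lagrange--Jacobi identity and the usual time--energy coordinates
attached to a section of the flow.

\medskip\noindent
(i)\ \ By (C1) the sets $\{H=E,\ |x|\le R\}$ are compact in $T^*\Omega$.
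Moreover $p^2\le 2E+C(1+x^2)$, so $|x|$ grows at most exponentially. Hence the
flow $\Phi_\tau$ of $H$ is complete. Along every orbit
\begin{equation}\label{LJ}
\frac{d}{d\tau}(x\cdot p)=p^2-x\cdot\nabla V_\omega>0 .
\end{equation}
Suppose that $x\cdot p<0$ for all $\tau\ge0$. Then $|x|$ decreases and the
half--orbit stays in a compact set. There (\ref{LJ}) has a positive lower
bound, which is a contradiction. In the same way $x\cdot p$ cannot be positive
for all $\tau\le0$. Thus every orbit meets $\Pi=\{x\cdot p=0\}$ exactly once,
and transversally. It follows that $(\tau,m)\mapsto\Phi_\tau(m)$ is a
diffeomorphism of $\R\times\Pi$ onto $T^*\Omega$.

\medskip\noindent
(ii)\ \ Let $\Sigma=\Omega\cap S^{n-1}$. The points of $\Pi$ are
\[
x=\rho\theta,\qquad p=\ell/\rho,\qquad \rho>0,\quad\theta\in\Sigma,\quad
\ell\cdot\theta=0 ,
\]
and $p\cdot dx=\ell\cdot d\theta$ on $\Pi$. The energy of such a point is
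\[
E=\frac{\ell^2}{2\rho^2}+V_\omega(\rho\theta).
\]
By (C1) and (C2), $\partial E/\partial\rho<0$, and $E$ runs from $+\infty$ to
$-\infty$ as $\rho$ runs from $0$ to $\infty$. We may therefore replace $\rho$
by $E$. This gives global coordinates
$(\tau,E,\theta,\ell)\in\R^2\times T^*\Sigma$ on $T^*\Omega$, whose range does
not depend on $V$.

The form $dp\wedge dx$ is invariant under translations of $\tau$. Its
contraction with $\partial_\tau$ is $-dE$, and its restriction to $\tau=0$ is
$d(\ell\cdot d\theta)$. These three properties determine it:
\begin{equation}\label{form}
dp\wedge dx=d(E\,d\tau+\ell\cdot d\theta).
\end{equation}

\medskip\noindent
(iii)\ \ Define
\begin{equation}\label{xpp}
x''=e^{\omega\tau}\theta,\qquad
p''=e^{-\omega\tau}\Bigl(\frac{E}{\omega}\,\theta+\ell\Bigr).
\end{equation}
This is a diffeomorphism of $\R^2\times T^*\Sigma$ onto $\Omega\times\R^n$,
and $p''\cdot dx''=E\,d\tau+\ell\cdot d\theta$. By (\ref{form}) the map
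$(x,p)\mapsto(x'',p'')$ is canonical, and $H=\omega\,x''\cdot p''$. We finish
with the linear canonical substitution used in \cite{GMM},
\[
x''=\frac{1}{\sqrt2}\Bigl(Q+\frac P\omega\Bigr),\qquad
p''=\frac1{\sqrt2}(P-\omega Q),
\]
and arrive at the following result.

\begin{theorem}\label{t1}
Under {\rm (C1)} and {\rm (C2)} there is a time--independent canonical
diffeomorphism of the whole phase space $T^*\Omega$ onto
$\{(Q,P):Q+P/\omega\in\Omega\}$ which brings $H$ to the form
$\half(P^2-\omega^2Q^2)$.
\end{theorem}

When $\Omega$ is the complement of the collision set, the image is open, dense
and of full measure in the phase space of the oscillators. No equivalence can
reach all of that space, because $H_0$ has an equilibrium and $H$ has none.

\begin{corollary}\label{c1}
Take unit masses and $V=\sum_{i<j}v(|q_i-q_j|)$, where $v$ is smooth on
$(0,\infty)$, $v(0+)=+\infty$, and $v(q)=o(q^2)$ at infinity.
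\begin{itemize}
\item[\rm(a)] The conclusion of Theorem \ref{t1} holds if
\begin{equation}\label{crit}
Nv'(q)<\omega^2q\qquad\mbox{for all }q>0 .
\end{equation}
\item[\rm(b)] If $d\ge N-1$, condition (\ref{crit}) is also necessary.
\item[\rm(c)] In any dimension, the conclusion holds for all $N\ge2$ and all
$\omega>0$ if and only if $v'\le0$.
\end{itemize}
\end{corollary}

Indeed, (C1) and the second half of (C2) follow from the assumptions on $v$.
With $q_{ij}=|q_i-q_j|$, condition (\ref{crit}) gives
\[
x\cdot\nabla V=\sum_{i<j}q_{ij}v'(q_{ij})
<\frac{\omega^2}{N}\sum_{i<j}q_{ij}^2\le\omega^2x^2 ,
\]
which proves (a). Suppose that (\ref{crit}) fails. Since $v'$ takes negative
values, $Nv'(q)=\omega^2q$ for some $q$. Place the particles at the vertices
of a regular simplex of side $q$ centred at the origin. The force on particle
$i$ is $(\omega^2-Nv'(q)/q)\,q_i=0$. So $H$ has a critical point, while $H_0$
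has none with $Q+P/\omega\in\Omega$. This proves (b). Part (c) follows from
(a), and from (b) with $N=2$.

The corollary covers all repulsive inverse powers, the Coulomb gas in three
dimensions and the logarithmic gas.

\section{An alternative construction: the quantum models}\label{s3}

We choose units with $\hbar=\omega=1$ and work in $L^2(X)$, $X=\R^n$, $n\ge1$.
Let
\[
V(x)=\sum_\alpha v_\alpha(\pi_\alpha x),
\]
where the $\pi_\alpha:X\to\R^d$ are finitely many linear surjections. Pair
forces correspond to $\pi_{ij}x=q_i-q_j$; external centres and root systems
are included as well. Each $v=v_\alpha$ is subject to two conditions.
\begin{itemize}
\item[(Q1)] $v=v^++w$. The function $v^+\ge0$ is $C^1$ on
$\R^d\setminus\{0\}$ and, for some $\delta\in(0,1]$,
\[
\delta v^+-C\le-z\cdot\nabla v^+\le C(1+v^+).
\]
The real distribution $w$ satisfies, for every $\epsilon>0$ and all
$\chi\in C_c^\infty(\R^d)$,
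\[
|w(|\chi|^2)|+|(z\cdot\nabla w)(|\chi|^2)|
\le\epsilon\|\nabla\chi\|^2+C_\epsilon\|\chi\|^2 .
\]
\item[(Q2)] Outside some ball $v$ is a sum of real functions $s+l$. Here
\[
\int^\infty\sup_{|z|\ge\rho}|s(z)|\,\frac{d\rho}{\rho}<\infty ,
\]
while $l\in C^2(\R^d)$ vanishes near $0$ and $|\nabla^kl|\le C|z|^{-k}$ for
$k=1,2$.
\end{itemize}
Examples with $l=0$ are $g|z|^{-k}$ for all $g,k>0$, the Coulomb and Yukawa
potentials of either sign ($d\ge2$), the Lennard--Jones potential, square
wells, and the delta interaction of either sign ($d=1$). The term $l$ admits
tails such as $1/\log|z|$ or $\sin\log|z|$. Attractive inverse square
singularities are not covered. The condition on $z\cdot\nabla w$ is not needed
in the one--body theorem of \cite{BCHM}.

Put
\[
\sigma_\alpha(x)=\int_{-\infty}^0l_\alpha(e^\tau\pi_\alpha x)\,d\tau,\qquad
\sigma=\sum_\alpha\sigma_\alpha .
\]
We shall show that $e^{itH_0}e^{i\sigma}e^{-itH}$ has a unitary limit. Several
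ideas are borrowed. Step (i) follows Faris and Lavine \cite{FL}. Steps (ii)
and (iii) are versions of the lens transformation and of the pseudoconformal
law; see \cite{Car} for the nonlinear equation with a negative harmonic term.
Step (iv) uses the weighted virial identity of Froese and Herbst \cite{FH}.
The observable of step (v) is modelled on Derezi\'nski's asymptotic velocity
\cite{DG}.

Scalar products are antilinear in the first argument. Forms are written
$K[\chi,\psi]$, with $K[\psi]=K[\psi,\psi]$. We fix a radial
$h\in C_c^\infty(X)$ with $0\le h\le1$ and $h=1$ near $0$.

\medskip\noindent
(i)\ \ {\it The hamiltonian.} Let $V^+=\sum v^+_\alpha\circ\pi_\alpha$ and
\[
\cQ=\{\psi\in H^1(X):V^+|\psi|^2\in L^1\},\qquad
\cQ_1=\{\psi\in\cQ:|x|\psi\in L^2\}.
\]
By Fubini's theorem the bound on $w_\alpha$ in (Q1) carries over to $X$. So
$K=p^2/2+V$ is a densely defined closed form on $\cQ$, and for a suitable
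constant $c$ the form $M=K+c$ obeys
\begin{equation}\label{M}
M[\psi]\ge\tfrac14\|\nabla\psi\|^2+V^+[\psi]+\|\psi\|^2 .
\end{equation}
We norm $\cQ$ by $M$ and $\cQ_1$ by $\Lambda=M+x^2/2$. Compactly supported
elements are dense in both spaces.

Let $f=\la x\ra/(1+\epsilon\la x\ra)$, where $\la x\ra=(1+x^2)^{1/2}$. For
$\psi$ in the operator domain $D(\Lambda)$,
\begin{align*}
\re\la f^2\psi,\Lambda\psi\ra&=\Lambda[f\psi]-\half\|\psi\nabla f\|^2
\ge\half\|f^2\psi\|^2-\half\|\psi\|^2,\\
|\im\la f^2\psi,\Lambda\psi\ra|&=|\im\la\psi f\nabla f,\nabla\psi\ra|
\le C\Lambda[\psi].
\end{align*}
Letting $\epsilon\to0$ we see that $H=\Lambda-c-x^2$ is defined on
$D(\Lambda)$ and
\[
\|H\psi\|\le C\|\Lambda\psi\|,\qquad
|\im\la H\psi,\Lambda\psi\ra|\le C\Lambda[\psi].
\]
By Nelson's commutator theorem \cite[Theorem X.37]{RS}, a symmetric operator
with these two properties is essentially self--adjoint on every core of
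$\Lambda$. From now on $H$ denotes the closure.

Let $\Lambda_\epsilon=\Lambda(1+\epsilon\Lambda)^{-1}$ and
$\chi=(1+\epsilon\Lambda)^{-1}\psi$. Then
\[
|\im\la H\psi,\Lambda_\epsilon\psi\ra|=|\im\la H\chi,\Lambda\chi\ra|
\le C\la\psi,\Lambda_\epsilon\psi\ra .
\]
The resulting inequality extends from $D(\Lambda)$ to $D(H)$. Gronwall's
lemma, density and the limit $\epsilon\to0$ give
$\Lambda[e^{-itH}\psi]\le e^{C|t|}\Lambda[\psi]$ on $\cQ_1$. On this space the
group $e^{-itH}$ is thus locally bounded and weakly continuous, hence strongly
continuous. Its orbits belong to $C(\R,\cQ_1)\cap C^1(\R,\cQ_1^*)$ and solve
the Schr\"odinger equation in the sense of forms. Scalar products of functions
of this class can be differentiated by the Leibniz rule.

\medskip\noindent
(ii)\ \ {\it The expanding frame.} Let
\[
A=\half(x\cdot p+p\cdot x),\qquad T_t=e^{itA},\qquad
(T_t\psi)(x)=e^{nt/2}\psi(e^tx).
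\]
By (Q1), $1+v^+(e^tz)\le e^{C|t|}(1+v^+(z))$. Hence $T_t$ is a strongly
continuous group on $\cQ$ and on $\cQ_1$, and its orbits in $\cQ_1$ have the
regularity just described. Multiplication by $G=e^{ix^2/2}$ preserves $\cQ_1$,
and as forms on that space
\[
\hat H:=G^{-1}HG=K+A .
\]
Put $U(t)=T_te^{-it\hat H}$. For $\psi\in\cQ_1$ the function
$\phi(t)=U(t)\psi$ solves
\begin{equation}\label{Kt}
i\dot\phi=K_t\phi,\qquad K_t=T_tKT_{-t}=\half e^{-2t}p^2+V(e^tx).
\end{equation}
The forms $K_t$ on $\cQ$ are weakly $C^1$ in $t$, with the locally bounded
derivative
\[
K_t'=T_tK'T_{-t},\qquad K'=-p^2+x\cdot\nabla V .
\]
For $v^+$ this follows by dominated convergence. For $w$ it holds on test
functions and extends to $H^1$ by (Q1). In particular $K_t$ is locally
Lipschitz in norm, and $\phi\in C(\R,\cQ)\cap C^1(\R,\cQ^*)$. Solutions of
(\ref{Kt}) in this class are unique, since their norm is conserved. Finally,
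(Q1) gives the two inequalities
\begin{equation}\label{vir}
K'\le-\delta M+C,\qquad -K'\ge\half p^2-C .
\end{equation}

\medskip\noindent
(iii)\ \ {\it An energy bound.} We claim that for $\psi\in\cQ_1$ and $t\ge0$
\begin{equation}\label{bound}
M[e^{-it\hat H}\psi]\le CM[\psi],\qquad
\|pU(t)\psi\|\le Ce^tM[\psi]^{1/2}.
\end{equation}
Let $M_t=K_t+c$ and $R_t=(1+\epsilon M_t)^{-1}:\cQ^*\to\cQ$. The number
$K_t[R_t\phi,\phi]$ is real, so (\ref{Kt}) and the resolvent identity give
\[
\frac{d}{dt}\,\epsilon^{-1}\la\phi,(1-R_t)\phi\ra=K_t'[R_t\phi].
\]
Integrate in $t$ and let $\epsilon\to0$. Then $R_t\phi\to\phi$ boundedly in
$\cQ$, and the differentiated quantity tends to
$k(t)=M_t[\phi(t)]=M[e^{-it\hat H}\psi]$. By (\ref{vir}),
\[
\dot k=K'[e^{-it\hat H}\psi]\le-\delta k+C\|\psi\|^2 .
\]
This proves the first bound. The second follows from it and (\ref{M}).

\medskip\noindent
(iv)\ \ {\it There are no eigenvalues.} Suppose that $E$ is an eigenvalue of
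$\hat H$. Choose $\chi\in\cQ_1$ whose projection $\psi$ on the eigenspace is
nonzero. The means $\psi_L=L^{-1}\int_0^Le^{it(E-\hat H)}\chi\,dt$ tend to
$\psi$ in $L^2$, and are bounded in $\cQ$ by (\ref{bound}). Hence $\psi\in\cQ$
and $\psi_L\to\psi$ weakly in $\cQ$. For compactly supported $\eta\in\cQ$ we
have $(K+A-E)[\eta,\psi_L]=O(1/L)$, and so
\begin{equation}\label{weak}
(K+A-E)[\eta,\psi]=0 .
\end{equation}
Take $\eta=\Theta\psi$, where $\Theta\in C_c^\infty$ is the radial function
with $\nabla\Theta=-h(x/R)^2x$. The imaginary part of (\ref{weak}) reads
\[
\int(x\cdot\nabla\Theta)|\psi|^2=-\im\la\psi\nabla\Theta,\nabla\psi\ra .
\]
Therefore $\|h(x/R)|x|\psi\|\le\|\nabla\psi\|$ for every $R$. Thus
$\psi\in\cQ_1$, and $(H-E)[\eta,G\psi]=0$ for all $\eta\in\cQ_1$.

Write $D=x\cdot\nabla$. Let $g\ge0$ be radial, smooth and compactly supported,
and let $\nabla F=gx$. Then $F$ is bounded, so $u=e^FG\psi\in\cQ_1$. It
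satisfies
\[
J[\eta,u]+i\la\eta,Bu\ra=0,\qquad J=H-E-\half g^2x^2,\qquad
B=gA-\tfrac i2(Dg).
\]
We put $\eta=(T_\theta u-T_{-\theta}u)/\theta$ and take the real part. With
$J_\theta=T_{-\theta}JT_\theta$ we have
\[
\re J[\eta,u]=\theta^{-1}\re(J_\theta-J)[T_{-\theta}u,u].
\]
By (ii) this tends to $(-K'+x^2+\half D(g^2x^2))[u]$ as $\theta\to0$. Also
$\eta\to2iAu$ in $L^2_{\rm loc}$, the function $Bu\in L^2$ has compact
support, and an integration by parts gives
\[
2\re\la Au,Bu\ra=2\|g^{1/2}Au\|^2-\half\int(D^2g)|u|^2 .
\]
Altogether,
\begin{equation}\label{FHid}
-K'[u]+\int Y|u|^2+2\|g^{1/2}Au\|^2=0,\qquad
Y=x^2(1+g^2+gDg)-\half D^2g .
\end{equation}

The term $x^2$ in $Y$ comes from the negative harmonic potential. It allows us
to switch the weight off at large distances without losing positivity. Let
$\lambda\ge1$, $R^2=2\lambda+1$ and $g(x)=\gamma(\log(|x|/R))$. We take
$\gamma\ge0$ smooth, equal to $\lambda$ on $(-\infty,0]$, zero for large
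arguments, and varying so slowly that $|\gamma\gamma'|\le\half$ and
$|\gamma''|\le1$. Then $Y\ge\lambda^2x^2$ for $|x|\le R$, and
$Y\ge\half(R^2-1)=\lambda$ for $|x|\ge R$. From (\ref{vir}) and (\ref{FHid})
we get
\[
\half\|\nabla u\|^2+\lambda\int_{|x|\ge\lambda^{-1/2}}|u|^2\le C\|u\|^2 ,
\]
with $C$ independent of $\lambda$. By Poincar\'e's inequality and scaling, the
left side is at least $c_n\lambda\|u\|^2$ with $c_n>0$. For large $\lambda$
this forces $u=0$, a contradiction.

\medskip\noindent
(v)\ \ {\it Asymptotic positions.} For a set $a$ of indices let
$V_a=\sum_{\alpha\in a}v_\alpha\circ\pi_\alpha$. Objects built from $V_a$ in
place of $V$ carry the subscript $a$; steps (i)--(iv) apply to them. Let
$f\in C_c^\infty(X)$ be such that $\pi_\alpha x\ne0$ on $\supp f$ for all
$\alpha\notin a$, and put
\[
f_t(x)=f(x)\exp\Bigl(i\sum_{\alpha\notin a}\sigma_\alpha(e^tx)\Bigr).
\]
We claim that
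\begin{equation}\label{cook}
U_a(t)^*f_tU(t)\ \mbox{ and its adjoint converge strongly as }t\to\infty .
\end{equation}
The omitted functions $v^+_\alpha\circ\pi_\alpha$ are bounded on $\supp f$, so
$f_t$ maps each of the spaces $\cQ_1$, $\cQ_{1,a}$ into the other. Let
$\phi=U(t)\psi$ and $\phi_a=U_a(t)\chi$, with $\psi\in\cQ_1$ and
$\chi\in\cQ_{1,a}$. Note that
$\partial_t\sigma_\alpha(e^tx)=l_\alpha(e^t\pi_\alpha x)$. For large $t$,
eq.~(\ref{Kt}) and (Q2) therefore give
\begin{equation}\label{der}
\frac d{dt}\la\phi_a,f_t\phi\ra=\Bigl\la\phi_a,\Bigl[e^{-2t}\bigl(\nabla
f_t\cdot p-\tfrac i2\Delta f_t\bigr)-if_t\sum_{\alpha\notin a}
s_\alpha(e^t\pi_\alpha x)\Bigr]\phi\Bigr\ra .
\end{equation}
On $\supp f$ the first two $x$--derivatives of
$\sigma_\alpha(e^tx)=\int_{-\infty}^tl_\alpha(e^\tau\pi_\alpha x)d\tau$ are
$O(t)$ for $\alpha\notin a$. By (\ref{bound}), the right side of (\ref{der})
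is bounded by
\[
C\|\chi\|\,M[\psi]^{1/2}\Bigl(te^{-t}+t^2e^{-2t}
+\sum_{\alpha\notin a}\ \sup_{|z|\ge c_fe^t}|s_\alpha(z)|\Bigr),\qquad c_f>0 .
\]
This is integrable in $t$. Taking the supremum over $\|\chi\|=1$ shows that
$U_a(t)^*f_tU(t)\psi$ is Cauchy. Exchanging the roles of $\phi$ and $\phi_a$
gives the same for the adjoint, and (\ref{cook}) follows by density.

Now let $a$ contain all indices. Then $f_t=f$ is arbitrary, and (\ref{der})
holds for all $t\ge0$. So $\Gamma(f)=\slim U(t)^*fU(t)$ exists, and
\begin{equation}\label{rate}
\|\Gamma(f)\psi-U(t)^*fU(t)\psi\|\le CM[\psi]^{1/2}
\bigl(e^{-t}\|\nabla f\|_\infty+e^{-2t}\|\Delta f\|_\infty\bigr).
\end{equation}
The map $\Gamma$ extends to a $*$--representation of the continuous functions
vanishing at infinity. Eq.~(\ref{rate}) at $t=0$ shows that
$\Gamma(h(\cdot/R))\to1$ strongly as $R\to\infty$. Hence
$\Gamma(f)=\int f\,d\sE$ for a projection valued measure $\sE$ on $X$ with
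$\sE(X)=1$. It describes the limit of $e^{-t}x(t)$.

\medskip\noindent
(vi)\ \ {\it All clusters break up.} We first show that $\sE(\{0\})=0$. Apply
(\ref{rate}) to $f(x)=h(e^tx/R)$ with $R\ge1$. For $\psi\in\cQ_1$ it gives
\[
\|e^{-it\hat H}\Gamma(h(e^t\cdot/R))\psi-h(x/R)e^{-it\hat H}\psi\|
\le C_\psi/R .
\]
As $t\to\infty$, $\Gamma(h(e^t\cdot/R))\psi$ tends to $\psi_0=\sE(\{0\})\psi$.
Consequently
\[
\limsup_{t\to\infty}\|e^{-it\hat H}\psi_0-h(x/R)e^{-it\hat H}\psi\|
\le C_\psi/R .
\]
For fixed $R$ the vectors $h(x/R)e^{-it\hat H}\psi$, $t\ge0$, have a common
compact support and are bounded in $H^1$ by (\ref{bound}). They form a
relatively compact set in $L^2$. Since $R$ is arbitrary, the forward orbit of
$\psi_0$ is totally bounded. So there are finitely many vectors $\eta_j$ with
\[
\sum_j|\la\eta_j,e^{-it\hat H}\psi_0\ra|^2\ge\tfrac14\|\psi_0\|^4
\qquad\mbox{for all }t\ge0 .
\]
By (iv) the spectrum of $\hat H$ is continuous, so by Wiener's theorem the
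time average of the left side is zero. Hence $\psi_0=0$, and $\sE(\{0\})=0$.

Next let $a$ be any nonempty set of indices. Put
$X_a=\bigcap_{\alpha\in a}\ker\pi_\alpha$ and $X^a=X_a^\perp\neq\{0\}$. The
potential $V_a$ depends only on the component in $X^a$, where it defines a
system of the type considered here. Up to a constant, $\Lambda_a$ is the
tensor sum of the operator $\Lambda$ of this system and that of the free
system on $X_a$. The algebraic tensor product of their domains is a core of
$\Lambda_a$, and hence of $H_a$ by (i). It follows that $U_a(t)$ factorizes,
and that $\sE_a$ is the product of the measures of the two systems. Applying
the result just proved to the system on $X^a$, we get $\sE_a(X_a)=0$.

Let $W_f$ be the limit of $U_a(t)^*f_tU(t)$. For $j\in C_c^\infty(X)$,
\[
\la W_f\psi,\Gamma_a(j)W_f\psi\ra
=\lim_{t\to\infty}\la U(t)\psi,j|f|^2U(t)\psi\ra
=\la\psi,\Gamma(j|f|^2)\psi\ra .
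\]
The corresponding measures coincide, so
\[
\int_{X_a}|f|^2\,d\la\psi,\sE\psi\ra=\|\sE_a(X_a)W_f\psi\|^2=0 .
\]
Let $Z_a\subset X_a$ be the set of points at which $\pi_\alpha x=0$ exactly
for $\alpha\in a$. It is covered by countably many sets $\{f\ne0\}$ with $f$
admissible in (v). Thus $\sE(Z_a)=0$ for every nonempty $a$, which means that
\begin{equation}\label{free}
\sE(\Omega)=1,\qquad\Omega=\{x:\pi_\alpha x\ne0\mbox{ for all }\alpha\}.
\end{equation}

\medskip\noindent
(vii)\ \ {\it The limit.} For empty $a$, eq.~(\ref{Kt}) is solved by
$U_0(t)=\exp(-i(1-e^{-2t})p^2/4)$, which tends strongly to the unitary
operator $e^{-ip^2/4}$. Put
\[
W(t)=e^{i\sigma(e^tx)}U(t)=T_te^{i\sigma}e^{-it\hat H}.
\]
By (\ref{cook}), $fW(t)$ and $W(t)^*f$ converge strongly for every real
$f\in C_c^\infty(\Omega)$. The ranges of these $f$ span a dense subspace, so
$W(t)^*$ converges strongly. Moreover
\[
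\|(1-f)W(t)\psi\|\to\|(1-\Gamma(f))\psi\| ,
\]
and by (\ref{free}) the right side can be made arbitrarily small. So $W(t)$
converges strongly too. Its limit $W$ is unitary, because $W$ and $W^*$ are
both strong limits of isometries. Finally,
\[
e^{itH_0}e^{i\sigma}e^{-itH}=G\,U_0(t)^*W(t)\,G^{-1}
\longrightarrow G\,e^{ip^2/4}\,W\,G^{-1}.
\]
A shift of $t$ shows that this limit intertwines $e^{-itH}$ with $e^{-itH_0}$.
Complex conjugation gives the limit $t\to-\infty$. We have proved:

\begin{theorem}\label{t2}
Under {\rm (Q1)} and {\rm (Q2)}, for any number of particles, any masses and
any dimension, the limits
\[
\mathcal W_\pm=\slim_{t\to\pm\infty}e^{itH_0}e^{\pm i\sigma}e^{-itH}
\]
exist, are unitary on all of $L^2(X)$, and satisfy
$\mathcal W_\pm H\mathcal W_\pm^{-1}=H_0$. In particular $H$ has purely
absolutely continuous spectrum. If all $l_\alpha$ vanish, the ordinary wave
operators $\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are unitary.
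\end{theorem}

When $V$ and $\sigma$ are invariant under permutations of the particles, so is
$\mathcal W_\pm$, and the theorem holds for bosons and for fermions
separately.

For the Calogero potential $K_t=e^{-2t}K$, and (\ref{Kt}) gives $W=e^{-iK/2}$.
This is the Calogero--Moser evolution over the time $1/(2\omega)$. Thus in the
conformal case $\mathcal W_+$ reduces, up to a transformation of the free
oscillators, to the quantum form of the first transformation of \cite{GMM}.

\section{The $N=2$ case}\label{s4}

Consider two unit masses on the line and restore $\omega$. The relative motion
in $x=(q_1-q_2)/\sqrt2>0$ is governed by (\ref{H}) with $V(x)=v(\sqrt2\,x)$.
If (\ref{crit}) holds, there is one turning point $x_E$ for each real $E$, and
the construction of sec.~\ref{s2} becomes a quadrature:
\[
x''=e^{\omega\tau},\qquad p''=\frac E\omega\,e^{-\omega\tau},\qquad
\tau=\sgn(p)\int_{x_E}^x\frac{dy}{\sqrt{2(E-V_\omega(y))}} .
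\]

For $v=g/q^2$ with $g>0$ one has $d^2(x^2)/d\tau^2=4E+4\omega^2x^2$. Hence
\[
\omega^2x^2+E=\sqrt{E^2+g\omega^2}\,\cosh2\omega\tau,\qquad
\omega xp=\sqrt{E^2+g\omega^2}\,\sinh2\omega\tau ,
\]
and adding the two equations gives
\begin{equation}\label{ours}
(x'')^2=\frac{(p+\omega x)^2+g/x^2}{2\sqrt{E^2+g\omega^2}} .
\end{equation}
The first transformation of \cite{GMM} applies the Calogero--Moser flow to
$(x,p-\omega x)$ for the time $1/(2\omega)$. It leads to
\begin{equation}\label{theirs}
(x'')^2=\frac{(p+\omega x)^2+g/x^2}{4\omega^2}.
\end{equation}
The ratio of (\ref{ours}) and (\ref{theirs}) is a nonconstant function of $E$.
The two maps therefore differ by an energy--dependent shift of time, which is
a symmetry of the oscillator.

Suppose now that $v(0+)=+\infty$ and $2v'(q_0)>\omega^2q_0$ at some point
$q_0$. This happens for the Lennard--Jones potential when $\omega$ is small.
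Then $V_\omega$ has a well to the left of $q_0/\sqrt2$, and the well contains
a continuum of periodic orbits. The only bounded orbit of the inverted
oscillator is its equilibrium. So no continuous injective map, canonical or
not, carries the interacting flow into the free one. The Lennard--Jones
potential nevertheless satisfies (Q1) and (Q2), and by Theorem \ref{t2} the
quantum models are unitarily equivalent for every $\omega>0$ and every $N$.
Tunnelling out of the well removes the classical obstruction.

\end{document}
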